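\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\Geom}{\mathrm{Geom}}
\newcommand{\consensus}{\textsc{Consensus}\xspace}

\title{The Exact Trade-Off Between Search and Encoding for Seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The seed search and encoding problem asks for a short description of one successful trial from each of $n$ independent sequences, where a trial of sequence $i$ succeeds with probability $p_i$. At least $\OPT=\sum_i\log_2(1/p_i)$ bits are needed. The \consensus algorithm of Lehmann, Sanders, Walzer and Ziegler uses $\OPT+\varepsilon n+O(\log n)$ bits and an expected number of $O(1/(\varepsilon p_i))$ trials of sequence $i$.

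We determine the optimal trade-off for all probabilities and all trial budgets. An algorithm that expects to make $\tau_i/p_i$ trials of sequence $i$ needs $\OPT+\sum_i\rho(p_i,\tau_i)$ bits, where
\[
\rho(p,\tau)=(\tau-1)\log_2(1-1/\tau)-(\tau/p-1)\log_2(1-p/\tau).
\]
In particular, the factor $1/\varepsilon$ is unavoidable. For every fixed $\delta>0$ we attain this space bound up to $O(1)$ bits with $(1+\delta)\tau_i/p_i$ expected trials, constant decoding time, and construction time linear in the total budget.

As an application, we show how to distribute a given space overhead over sequences whose trials have different costs.
\end{abstract}

\section{Introduction}

Many perfect hash functions, and several related data structures, consist mostly of \emph{seeds}: numbers that select a hash function that happens to work for a small part of the input \cite{survey}. Finding the seeds takes time and storing them takes space. This paper determines how much of one can be saved by spending more of the other. We use the following abstraction, writing $[n]=\{1,\dots,n\}$ and $\log=\log_2$.

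\begin{definition}[Seed Search and Encoding Problem (SSEP) \cite{consensus}]
The parameters are $n$ and $p_1,\dots,p_n\in(0,1)$.\footnote{An index with $p_i=1$ needs neither time nor space, so we omit such indices.} An algorithm adaptively inspects independent variables $B^{(i)}_s\sim\Ber(p_i)$, for $i\in[n]$ and $s\in\mathbb N_0$. It must output a bitstring $M$ from which seeds $S_1,\dots,S_n$ with $B^{(i)}_{S_i}=1$ can be decoded without further inspections.
\end{definition}

We call $(B^{(i)}_s)_s$ \emph{process $i$} and write $T_i$ for the number of its variables that are inspected. As in \cite{consensus}, encodings are prefix-free and fully random hash functions are available. Taken separately, the optimal values of $\E[|M|]$ (up to $O(1)$) and of $\E[T_i]$ are
\[
M^\OPT=\sum_{i=1}^n\log(1/p_i)\qquad\text{and}\qquad T_i^\OPT=1/p_i .
\]

\subsection{Known Solutions}

Lehmann, Sanders, Walzer and Ziegler \cite{consensus} consider three strategies. MIN stores the first success of every process. It makes the fewest inspections but typically wastes $\Omega(n)$ bits. UNI stores one seed that works for all processes. It wastes $O(1)$ bits but typically takes exponential time. Their main result concerns \consensus, a backtracking search for a string in which the seeds appear as overlapping substrings. If $\varepsilon\le1$ and all $p_i$ exceed $n^{-c}$ for a constant $c$, then, conditioned on an event of high probability, it achieves
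\begin{equation}\label{eq:old}
|M|\le M^\OPT+\varepsilon n+O(\log n)\qquad\text{and}\qquad \E[T_i]=O(T_i^\OPT/\varepsilon).
\end{equation}
\consensus has since been applied to $k$-perfect hashing \cite{kperfect} and to compressed static functions \cite{csf}. To our knowledge, \eqref{eq:old} is still the best guarantee for the SSEP, and no lower bound that involves both resources was known.

\subsection{The Optimal Trade-Off}

Give each process a \emph{budget} $\tau_i\ge1$, which permits $\tau_iT_i^\OPT$ inspections in expectation. With $0\log0=0$, define
\[
\rho(p,\tau)=(\tau-1)\log\Big(1-\frac1\tau\Big)-\Big(\frac\tau p-1\Big)\log\Big(1-\frac p\tau\Big)
\qquad\text{and}\qquad
\Delta=\sum_{i=1}^n\rho(p_i,\tau_i).
\]

\begin{theorem}[Main result, short version of Theorems \ref{thm:lower} and \ref{thm:full}]\label{thm:main}
Let $p_i\in(0,1)$ and $\tau_i\ge1$ be arbitrary.
\begin{enumerate}
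\item[(a)] Every SSEP algorithm with $\E[T_i]\le\tau_iT_i^\OPT$ for all $i$ has $\E[|M|]\ge M^\OPT+\Delta$.
\item[(b)] For every constant $\delta>0$ there is an SSEP algorithm with $\E[T_i]\le(1+\delta)\tau_iT_i^\OPT$ for all $i$ and $\E[|M|]\le M^\OPT+\Delta+O(1)$. It runs in expected time $O(\sum_i\tau_i/p_i)$, and each seed is decoded in constant time.
\end{enumerate}
\end{theorem}

For comparison with \eqref{eq:old}, part (b) and Lemma~\ref{lem:rho}(i) give, for every $\varepsilon>0$,
\[
\E[|M|]\le M^\OPT+\varepsilon n+O(1)\qquad\text{and}\qquad
\E[T_i]\le(1+\delta)\Big(1+\frac{(1-p_i)\log e}{2\varepsilon}\Big)T_i^\OPT .
\]
By part (a), the coefficient $(1-p)(\log e)/2$ is optimal when all $p_i$ equal a fixed $p$ and $1/n\ll\varepsilon\ll1$. Theorem~\ref{thm:main} also removes the lower limits on $\varepsilon$ and $p_i$, the conditioning, and the $O(\log n)$ term in the expected space, and it allows a separate budget for each process.

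\consensus itself does not lie on the optimal curve. With $p=1/2$ and three choices per seed it has an overhead of $\log(3/2)\approx0.585$ bits per seed, and away from the last layers it needs $\tau\approx1/(3-\sqrt5)\approx1.309$. The optimal overhead for this budget is about $0.480$.

The constants in (b) grow very quickly as $\delta\to0$, so that algorithm is not meant for practice. Two further results complement it. A simple variant of \consensus uses $M^\OPT+\Delta+6$ bits and at most six times the budgets (Theorem~\ref{thm:nonuniform}). If computation is free, the budgets can be met exactly with $M^\OPT+\Delta+O(\sqrt n\log^2n)$ bits (Theorem~\ref{thm:simple}).

\paragraph{Intuition.}
Go through a process, \emph{mark} each success with probability $1/\tau$, and take the first marked seed. This costs $\tau/p$ inspections. The position of the seed has distribution $\Geom(p/\tau)$. Its rank among the successes has distribution $\Geom(1/\tau)$, and since we do not care about the rank we should not have to pay for it. Indeed,
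\[
\log(1/p)+\rho(p,\tau)=H(\Geom(p/\tau))-H(\Geom(1/\tau)).
\]
Our strategy, MARK, realises this saving by choosing the marks of many processes together from a random codebook. The main difficulty is fast decoding, as the overhead per seed may be far too small to pay for pointers or rounding. Here we use the search of \consensus, mostly on outcomes that we have \emph{already} inspected, so that backtracking costs computation but hardly any inspections.

\paragraph{Origin of the Techniques.}
The search over overlapping substrings is from \cite{consensus}. Our estimate of its survival probability is of a type familiar from branching processes in varying environments \cite{agresti}. Rosch and Ziegler \cite{csf} run \consensus on tasks of random difficulty and control the resulting random walk by giving extra bits to groups of tasks; our treatment of large budgets is close to this in spirit. Choosing a sample from a shared codebook is known as channel simulation \cite{harsha,sfrl}, and Song and Telatar \cite{song} apply it to approximate perfect hashing. The lower bound combines a change of measure with Wald's identity, as is common in sequential analysis \cite{lairobbins}.

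\subsection{Motivation: Seeds of Different Costs}

In applications, some seeds are much more expensive to test than others. The authors of \cite{consensus} therefore suggest adding costs $c_i$ to the SSEP and varying $\varepsilon$ from seed to seed, and leave this for future work. Theorem~\ref{thm:main} reduces the SSEP with costs to choosing the budgets, which gives the following.

\begin{theorem}[SSEP with Costs]\label{thm:costs}
Let an inspection of process $i$ cost $c_i>0$, let $D>0$, and put
\[
C_0=\sum_{i=1}^n\frac{c_i}{p_i},\qquad
C_1=\frac{\log e}{2D}\bigg(\sum_{i=1}^n\sqrt{\frac{c_i(1-p_i)}{p_i}}\bigg)^{2}.
\]
Every algorithm with $\E[|M|]\le M^\OPT+D$ has expected cost at least $\max(C_0,C_1)$. For every constant $\delta>0$, expected cost $(1+\delta)(C_0+C_1)$ suffices for $\E[|M|]\le M^\OPT+D+O(1)$ and constant decoding time.
\end{theorem}

\subsection{Overview of the Paper}

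Section~\ref{sec:algorithms} describes the algorithms and states the formal results. Section~\ref{sec:lower} proves the lower bound. Sections~\ref{sec:simple}, \ref{sec:nonuniform} and~\ref{sec:full} analyse the three algorithms. Section~\ref{sec:costs} treats costs and Section~\ref{sec:conclusion} lists what remains open.

\section{Search and Encoding Under Budgets}\label{sec:algorithms}

Throughout, $q_i=1/\tau_i$, $\rho_i=\rho(p_i,\tau_i)$ and $U=\sum_i\tau_i/p_i$.

\paragraph{The Model.}
An algorithm and its decoder may share randomness $R$ that is independent of the processes. For each value of $R$ the possible outputs must form a prefix-free set. The algorithm \emph{solves} the SSEP if it halts with a correct output with probability $1$.

Running times refer to a word RAM with words of $\Omega(\log U)$ bits. Inspections, evaluations of random hash functions, biased coin flips and arithmetic on the real parameters take unit time. As with the predetermined offsets in \cite{consensus}, we do not charge for quantities that depend only on the parameters. We need $O(1)$ of them per index, including its rank in the order of the $\tau_i$. If all pairs $(p_i,\tau_i)$ are equal, they can be computed from $i$ in constant time.

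\paragraph{The Function $\rho$.}
From $(1/x-1)\ln(1-x)=-1+\sum_{k\ge1}x^k/(k(k+1))$ for $x\in(0,1]$ we get
\begin{equation}\label{eq:series}
\rho(p,\tau)=\log e\cdot\sum_{k\ge1}\frac{1-p^k}{k(k+1)\,\tau^k}.
\end{equation}

\begin{lemma}\label{lem:rho}
The function $\rho$ is continuous, decreasing in both arguments, and at most $\log e$. Moreover:
\begin{enumerate}
\item[(i)] $\frac{\log e}{2}\cdot\frac{1-p}{\tau}\le\rho(p,\tau)\le\frac{\log e}{2}\cdot\frac{1-p}{\tau-1}$;
\item[(ii)] $\rho(p,c\tau)\le\rho(p,\tau)/c$ for $c\ge1$;
\item[(iii)] $\rho(p,\tau)-\rho(p,(1+\delta)\tau)=O(\delta\log(2+1/\delta))$ for $\delta>0$, uniformly in $p$ and $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
All claims are read off \eqref{eq:series}. For (i), keep only the first term, or use $1-p^k\le k(1-p)$ and $k+1\ge2$. For (iii), use $1-(1+\delta)^{-k}\le\min(1,k\delta)$.
\end{proof}

\begin{theorem}[Lower Bound]\label{thm:lower}
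If an algorithm solves the SSEP with $\E[T_i]\le\tau_i/p_i$ for all $i\in[n]$, then $\E[|M|]\ge M^\OPT+\Delta$. This holds regardless of the time spent on computation and decoding.
\end{theorem}

\paragraph{Two Reductions.}
The first is \emph{restarting}. Suppose that a procedure uses only seeds below some bound $Z$ and makes at most $t_i$ inspections of process $i$ in expectation. Suppose that it gives up with probability at most $\beta<1$ and otherwise returns a correct string of predetermined length $\ell$. Repeat it until it succeeds. Run number $\nu=0,1,\dots$ shifts all seeds by $\nu Z$ and uses fresh randomness, and the successful run appends $1^\nu0$ to its string. This solves the SSEP with
\begin{equation}\label{eq:restart}
\E[T_i]\le\frac{t_i}{1-\beta},\qquad \E[|M|]\le\ell+\frac1{1-\beta},\qquad \Pr[|M|>\ell+k]\le\beta^k\quad(k\in\mathbb N).
\end{equation}
The decoder obtains $\nu$ from the length $|M|$, which we take to fit into $O(1)$ words.

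The second is \emph{bundling} with a parameter $\gamma\in(0,1]$, which removes tiny probabilities. A process with $p>\gamma/2$ is left alone. Otherwise choose $d\ge1$ with $2^dp\in(\gamma/2,\gamma]$ and treat $2^d$ consecutive seeds as one seed, successful if any of them is. The new process has parameter $p'=1-(1-p)^{2^d}\ge2^dp/(1+2^dp)$. Inspecting it costs $2^d$ original inspections, and $d$ extra bits identify a success within the chosen bundle. We have
\begin{equation}\label{eq:bundle}
p'\ge\max(p,\gamma/4),\qquad \frac{2^d}{p'}\le\frac{1+\gamma}{p},\qquad \rho(p',\tau)\le\rho(p,\tau).
\end{equation}
Thus a bundled process loses at most a factor $1+\gamma$ in inspections and $\log(1+\gamma)$ bits in space.

\paragraph{The Simplified MARK Algorithm.}
The algorithm works in rounds, with a \emph{batch size} $L_i$ for each process. Initially all processes are active. In each round it inspects the next $L_i$ variables of every active process, with outcomes $Y_i\in\{0,1\}^{L_i}$. Let $X_i\in[L_i]\cup\{\bot\}$ be the first marked position, if there is one, when successes are marked independently with probability $q_i$. The algorithm samples and encodes all $X_i$ of the round together by channel simulation. Processes with $X_i\ne\bot$ have found their seed and become inactive. The parameters are chosen in Section~\ref{sec:simple}.

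\begin{theorem}[Performance of Simplified MARK]\label{thm:simple}
For $n\ge2$, simplified MARK solves the SSEP with $\E[T_i]\le\tau_i/p_i$ for all $i$ and $\E[|M|]\le M^\OPT+\Delta+O(\sqrt n\log^2n)$. The hidden constant is absolute.
\end{theorem}

\paragraph{Window Search and Non-Uniform \consensus.}
Simplified MARK is economical with inspections but slow to run and to decode. Our tool for repairing this is the following form of the search from \cite{consensus}.

There are $m$ \emph{tasks} with probabilities $\pi_1,\dots,\pi_m\in(0,1]$, integers $0=\ell_0\le\ell_1\le\dots\le\ell_m$, and a window length $w$. Consider the tree whose nodes at depth $i$ are the bitstrings of length $\ell_i$, with children extending their parent. The \emph{window} of such a node consists of its last $\min(w,\ell_i)$ bits. For each task $i$ and each possible window $u$ there is an independent \emph{test} $(i,u)$, which passes with probability $\pi_i$.

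\emph{Window search} is a depth-first search that visits the children of each node in an independent, uniformly random order. At a node of depth $i\ge1$ with window $u$ it runs test $(i,u)$, and it descends only if the test passes. It returns the first node of depth $m$ that passes. It gives up if the tree is exhausted or if it is about to run some test a second time. The returned string contains a passing window for task $i$ that ends at position $\ell_i$. If $w$ and all $\ell_i-\ell_{i-1}$ span $O(1)$ words, then lazy shuffling and a hash table of used windows give $O(1)$ expected time per test, apart from the test itself.

\emph{Non-uniform \consensus} sorts the processes by budget, lets test $(i,u)$ inspect $B^{(i)}_u$, and restarts if necessary. The numbers $\ell_i$ are chosen in Section~\ref{sec:nonuniform}.

\begin{theorem}[Performance of Non-Uniform \consensus]\label{thm:nonuniform}
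Non-uniform \consensus solves the SSEP in expected time $O(U)$ with $\E[T_i]\le6\tau_i/p_i$ for all $i$ and $\E[|M|]\le M^\OPT+\Delta+6$. Each seed consists of the restart counter and a substring of $M$ at a predetermined offset.
\end{theorem}

\paragraph{The Full MARK Algorithm.}
Call a budget \emph{small} if it is at most a constant $\tau_0$, and \emph{large} otherwise. The processes of each kind are cut into \emph{blocks}, each of which accounts for a large constant part of $\Delta$. For every block we define an \emph{attempt}, which succeeds with probability close to $1$.
\begin{enumerate}
\item For small budgets, an attempt runs a constant number of marking rounds with codebooks of constant size. It yields a codeword of predetermined length.
\item For large budgets, an attempt inspects $\lceil\tau_i/p_i\rceil$ seeds of each process and checks that the numbers of successes are typical. It does not yet choose seeds.
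\item An \emph{outer} window search with one bit per block selects a successful attempt for every block.
\item An \emph{inner} window search then selects, for every process with a large budget, one of the successes found by the selected attempt. It makes no inspections.
\end{enumerate}

\begin{theorem}[Performance of Full MARK]\label{thm:full}
Let $\delta>0$. Full MARK solves the SSEP in expected time $O(U)$ with
\[
\E[T_i]\le(1+\delta)\tau_i/p_i\ \text{ for all } i\in[n]\qquad\text{and}\qquad\E[|M|]\le M^\OPT+\Delta+O(1).
\]
The length $|M|$ exceeds this bound by more than $k$ bits with probability at most $2^{-k}$. Each seed is decoded in time $O(1)$ from $|M|$ and at most three substrings of $M$ at predetermined offsets. The hidden constants depend only on $\delta$.
\end{theorem}

\section{The Lower Bound}\label{sec:lower}

For each possible output we plant its seeds and make all other seeds slightly less likely to succeed. The resulting likelihood ratio depends only on the numbers of inspections and successes.

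\begin{proof}[Proof of Theorem \ref{thm:lower}]
Increasing the budgets preserves the hypothesis, so by continuity we may assume that all $\tau_i>1$. We may also assume that $\E[|M|]<\infty$, that no variable is inspected twice, and that $R$ includes all randomness of the algorithm.

Let $N_i$ be the number of successes that the algorithm sees in process $i$. Each inspection of this process succeeds with probability $p_i$ given the past, so $\E[N_i]=p_i\E[T_i]$. Almost surely every output seed has been inspected, since an uninspected seed fails with conditional probability $1-p_i>0$. Define
\[
\Lambda=\prod_{i=1}^n\frac1{p_i}\cdot\frac{(1-q_i)^{N_i-1}}{(1-p_iq_i)^{T_i-1}}.
\]

Fix $R$ and a possible output $\mu$, which decodes to $s_1,\dots,s_n$. Let $\Pr_\mu$ be the distribution under which $B^{(i)}_{s_i}=1$ for each $i$, while all other variables of process $i$ are independent with parameter $\tilde p_i=p_i(1-q_i)/(1-p_iq_i)$. Note that
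\[
\frac{\tilde p_i}{p_i}=\frac{1-q_i}{1-p_iq_i}\qquad\text{and}\qquad\frac{1-\tilde p_i}{1-p_i}=\frac1{1-p_iq_i}.
\]
Consider a complete transcript $\omega$ of the algorithm that has output $\mu$ and in which every $s_i$ is inspected and successful. Besides $s_i$, it contains $T_i-1$ inspections of process $i$, of which $N_i-1$ succeed. Hence $\Pr_\mu[\omega]=\Lambda(\omega)\Pr[\omega]$. Distinct transcripts are disjoint events, so summing over $\omega$ gives $\E[\Lambda\cdot\mathbf 1_{M=\mu}\mid R]\le1$.

Multiply by $2^{-|\mu|}$, sum over $\mu$ using Kraft's inequality, and average over $R$. This yields $\E[2^{-|M|}\Lambda]\le1$. By Jensen's inequality, with $t_i=\E[T_i]$,
\[
\E[|M|]\ge\E[\log\Lambda]=\sum_{i=1}^n\Big(\log\frac1{p_i}+(p_it_i-1)\log(1-q_i)-(t_i-1)\log(1-p_iq_i)\Big).
\]
The $i$th summand is non-increasing in $t_i$ because $(1-q_i)^{p_i}\le1-p_iq_i$. At $t_i=\tau_i/p_i$ it equals $\log(1/p_i)+\rho_i$.
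\end{proof}

\section{Analysis of Simplified MARK}\label{sec:simple}

We use the following result, which sharpens a theorem of Harsha et al.\ \cite{harsha}. It is needed only for Theorem~\ref{thm:simple}.

\begin{fact}[{Li and El Gamal \cite[Theorem 1 and Section III]{sfrl}}]\label{fact:sfrl}
Fix a joint distribution of finite random variables $X$ and $Y$ with mutual information $I$. Using shared randomness independent of $Y$, an encoder that sees $Y$ can send a prefix-free message of expected length at most $I+\log(I+1)+5$ such that the message and the shared randomness determine $X$, and $(X,Y)$ has the given distribution.
\end{fact}

The mutual information of the marking rule matches the lower bound for every batch size. For parameters $p$ and $q=1/\tau$, define
\begin{equation}\label{eq:f}
f(1,1)=\frac1p,\qquad f(1,0)=0,\qquad f(0,1)=\frac{1-q}{1-pq},\qquad f(0,0)=\frac1{1-pq}.
\end{equation}
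If $y$ is the outcome of a single seed and $x$ indicates whether it is marked, then $f(x,y)=\Pr[x\mid y]/\Pr[x]$.

\begin{lemma}\label{lem:info}
Let $Y$ be the outcomes of a batch of $L\ge1$ seeds and let $X\in[L]\cup\{\bot\}$ be the first marked position. Then $I(X;Y)/\Pr[X\ne\bot]=\log(1/p)+\rho(p,\tau)$.
\end{lemma}
\begin{proof}
$I(X;Y)$ is the expected logarithm of $\Pr[X\mid Y]/\Pr[X]$. This ratio is the product of the factors \eqref{eq:f} over the positions up to $X$, or over all positions if $X=\bot$. Take independent batches until one contains a mark, and multiply their ratios. By Wald's identity, the logarithm of the product has expectation $I(X;Y)/\Pr[X\ne\bot]$.

The product equals $p^{-1}(1-q)^{N-1}(1-pq)^{-(T-1)}$, where $T$ is the overall position of the first mark and $N$ counts the successes up to and including it. The claim follows from $\E[T]=\tau/p$ and $\E[N]=\tau$.
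\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Let $\delta=n^{-1/2}$. Assume first that all $p_i\ge1/(4n)$ and let $L_i=\lceil\delta\tau_i/p_i\rceil$. In each round apply Fact~\ref{fact:sfrl}, with fresh shared randomness, to the vectors $(X_i)$ and $(Y_i)$ of the active processes. The decoder knows the active set from the earlier rounds, so the concatenation of the messages is prefix-free. All processes evolve exactly as under independent marking.

At most $L_i-1$ variables beyond the first mark are inspected, so $\E[T_i]\le(1+\delta)\tau_i/p_i$. The mutual information of a round is the sum of $I(X_i;Y_i)$ over the active processes. Process $i$ is active for $1/\Pr[X_i\ne\bot]$ rounds in expectation, so by Lemma~\ref{lem:info} these sums have expected total $M^\OPT+\Delta$. Each single sum is at most $M^\OPT+\Delta=O(n\log n)$, so a round adds $O(\log n)$ further bits. A process survives a round with probability $(1-p_iq_i)^{L_i}\le e^{-\delta}$, so the expected number of rounds is $O(\delta^{-1}\log n)$. Altogether, $\E[|M|]\le M^\OPT+\Delta+O(\delta^{-1}\log^2n)$.

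For general $p_i$, bundle with $\gamma=1/n$. By \eqref{eq:bundle} this adds $O(1)$ bits in total, and the factor on the budgets becomes $(1+\gamma)(1+\delta)\le1+3\delta$.

Finally we remove this factor. Processes with $\tau_i\ge1+3\delta$ are handled as above with budget $\tau_i/(1+3\delta)$. For the others we store the first successes with a joint Shannon code. This takes $1/p_i$ inspections and $H(\Geom(p_i))=\log(1/p_i)+\rho(p_i,1)$ bits per process, plus one bit overall. No budget shrinks by more than a factor $1+3\delta$, so by Lemma~\ref{lem:rho}(iii) the space grows by $O(\sqrt n\log n)$.
\end{proof}

\section{Analysis of Non-Uniform \consensus}\label{sec:nonuniform}

We first analyse window search for arbitrary parameters and then choose the offsets. Both lemmas are used again in Section~\ref{sec:full}.

\begin{lemma}\label{lem:search}
For $0\le i\le m$ let
\[
G_i=2^{\ell_i}\pi_1\cdots\pi_i\qquad\text{and}\qquad z_i=\sum_{j>i}(1-\pi_j)\frac{G_i}{G_j}.
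\]
Window search runs at most $t_i=(1+z_i)/\pi_i$ tests of task $i$ in expectation. It gives up with probability at most $z_0+2^{-w/2}\sum_it_i$.
\end{lemma}
\begin{proof}
Consider first an \emph{ideal} search in which every node has its own independent test. Let $y_i$ be the probability that, below a given node of depth $i$, there is a path to depth $m$ on which all tests pass. With $k_i=2^{\ell_i-\ell_{i-1}}$ we have $y_m=1$ and $y_{i-1}=1-(1-\pi_iy_i)^{k_i}$.

Let $\varphi(x)=1/x-1$. For $x\in(0,1)$, Bernoulli's inequality gives $(1-x)^{-k}-1\ge kx/(1-x)$. Equivalently, $\varphi(1-(1-x)^k)\le\varphi(x)/k$, which also holds for $x=1$. Backward induction from $z_m=0$ now shows $\varphi(y_i)\le z_i$, since
\[
\varphi(y_{i-1})\le\frac{\varphi(\pi_iy_i)}{k_i}\le\frac{1-\pi_i+z_i}{k_i\pi_i}=z_{i-1}.
\]
Thus the ideal search exhausts the tree with probability $1-y_0\le z_0$. Whenever it reaches a new node of depth $i$, it finishes at or below that node with probability $\pi_iy_i$, independently of the past. So it tests at most $1/(\pi_iy_i)\le t_i$ such nodes in expectation.

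The real search is distributed like the ideal one, stopped just before it would test a second node with the same depth and window. To bound the probability of this event, name each node by the ranks that it and its ancestors have in the random orders, and attach the ideal tests to these names. The set of tested names is then independent of the orders, and the orders determine the bitstrings.

Take two names of equal depth that first differ at depth $j$. The fragments appended at depth $j$ form a uniformly random pair of distinct strings, and all later fragments are independent and uniform. If the window covers all of fragment $j$, the two windows differ. Otherwise it consists of $a\ge0$ bits of fragment $j$, which agree with probability at most $2^{-a}$, and of $w-a$ later bits, which agree with probability $2^{a-w}$. Hence, given a set of $T$ tested names, a repetition occurs with probability at most $\min(1,T^22^{-w})\le T2^{-w/2}$. Take the expectation.
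\end{proof}

The offsets that we choose let task $i$ reach $\log\tau_i$ bits ahead of its nominal position $a_i$, but never beyond the end of the string. The cut-off at the end avoids an additive logarithmic term.

\begin{lemma}\label{lem:layout}
Let $1\le\tau_1\le\dots\le\tau_m$ and $0\le a_1\le\dots\le a_m$ be real numbers, and let $\ell_i=\lceil\min(a_i+\log\tau_i,\,a_m)\rceil$ for $i\in[m]$. Put
\[
F_i=2^{a_i}\pi_1\cdots\pi_i\qquad\text{and}\qquad\Psi_i=\frac1{F_m}+\sum_{j>i}\frac{1-\pi_j}{\tau_jF_j}.
\]
Then $z_0\le\Psi_0$, and $z_i\le2\tau_iF_i\Psi_i$ for $i\in[m]$.
\end{lemma}
\begin{proof}
For $j\in[m]$, the definition of $\ell_j$ gives
\[
G_j\le2\tau_jF_j\qquad\text{and}\qquad\frac1{G_j}\le\frac1{\tau_jF_j}+\frac{\pi_{j+1}\cdots\pi_m}{F_m}.
\]
The sum $\sum_{j>i}(1-\pi_j)\pi_{j+1}\cdots\pi_m$ telescopes to at most $1$. Hence $z_i\le G_i\Psi_i$, where $G_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonuniform}]
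Sort the processes by increasing budget. Apply Lemma~\ref{lem:layout} with $\pi_i=p_i$, with $2\tau_i$ in place of $\tau_i$, and with
\[
a_i=3+\sum_{j\le i}\log\frac{1+v_j}{p_j},\qquad\text{where } v_j=\frac{1-p_j}{2\tau_j}.
\]
Then $F_i=8\prod_{j\le i}(1+v_j)$, and we set $F_0=8$. Since $v_j/F_j=1/F_{j-1}-1/F_j$, we have $\Psi_i=1/F_i$. Therefore $z_0\le1/8$, $z_i\le4\tau_i$ and $t_i\le5\tau_i/p_i$. With $w=\lceil2\log(120U)\rceil$, Lemma~\ref{lem:search} bounds the probability of giving up by $\frac18+\frac1{24}=\frac16$.

By Lemma~\ref{lem:rho}(i) we have $\log(1+v_j)\le v_j\log e\le\rho_j$. So the string has length $\lceil a_n\rceil\le M^\OPT+\Delta+4$. Now apply \eqref{eq:restart} with $\beta=1/6$.
\end{proof}

\section{Analysis of Full MARK}\label{sec:full}

Fix $\eta\in(0,1/100]$, to be chosen in terms of $\delta$, and let
\[
K=\eta^{-3},\qquad\tau_0=\eta^{-8},\qquad\gamma=\eta/\tau_0,\qquad A=(1+5\eta)\frac{K\log e}{2}.
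\]
In this section, $O(\cdot)$ hides absolute constants and $O_\eta(\cdot)$ hides constants that depend only on $\eta$.

\subsection{Reduction of Theorem \ref{thm:full} to Lemmas \ref{lem:small} and \ref{lem:large}}

The next two lemmas supply the attempts for the two kinds of blocks.

\begin{lemma}[Small Budgets]\label{lem:small}
There is a constant $K'=K'(\eta)\ge2$ with the following property. Let $J$ be a nonempty set of processes with $p_i\ge\gamma/4$ and $1+\eta\le\tau_i\le\tau_0$ for $i\in J$, and with $\sum_{i\in J}(1-p_i)\le K'$. Then there is a procedure that
\begin{enumerate}
\item[(a)] takes time $O_\eta(|J|)$ and uses only the first $O_\eta(1)$ seeds of each process;
\item[(b)] makes at most $\tau_i/p_i$ inspections of process $i$ in expectation, and fails with probability at most $\eta$;
\item[(c)] unless it fails, returns a codeword from which a successful seed for any $i\in J$ is decoded in time $O_\eta(1)$. The length of the codeword is predetermined, is $O_\eta(1)$, and is at most $\sum_{i\in J}(\log(1/p_i)+\rho_i)+\eta K'/\tau_0-1$.
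\end{enumerate}
\end{lemma}

\begin{lemma}[Large Budgets]\label{lem:large}
Let $J$ be an ordered set of processes with $\tau_i>\tau_0$ for $i\in J$, and with $\sum_{i\in J}(1-p_i)/\tau_i\le K$. Let $\pi_i$ be the fraction of successes among $L_i=\lceil\tau_i/p_i\rceil$ given seeds of process $i$. With probability at least $1-7\eta$, all of the following hold:
\begin{enumerate}
\item[(a)] $\pi_i\ge p_i/2$ for all $i\in J$;
\item[(b)] $2^{-A}\le\prod_{i\in J'}\pi_i/p_i\le2^A$ for every initial segment $J'$ of $J$;
\item[(c)] $\sum_{i\in J}(1-\pi_i)/\tau_i\le K/\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Assume for now that all $\tau_i\ge1+\eta$. We describe one run, which may give up.

\emph{Blocks and attempts.}
Bundle the processes with $\tau_i\le\tau_0$ using the parameter $\gamma$, and let $p_i'$ be the resulting probabilities. Cut these processes greedily into blocks with $\sum(1-p_i')\le K'$. An attempt for such a block is the procedure of Lemma~\ref{lem:small}.

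Sort the remaining processes by increasing budget and cut them greedily into blocks with $\sum(1-p_i)/\tau_i\le K$. An attempt for such a block inspects $L_i$ seeds of each process and records the outcomes. It succeeds if (a)--(c) of Lemma~\ref{lem:large} hold.

In both cases an attempt fails with probability at most $\beta=7\eta$. It makes at most $(1+\eta)\tau_i/p_i$ inspections of the original process $i$ in expectation.

\emph{The outer search.}
Run window search with one task per block and with $\ell_g=g$ for block $g$. Test $(g,u)$ is an attempt for block $g$ on a range of seeds, and with hash functions, reserved for the window $u$. These tests are independent. For each block on the current path we keep the data of its successful attempt.

Since $2(1-\beta)\ge3/2$, we have $z_g\le\beta\sum_{k\ge1}(2/3)^k=2\beta$ for all $g\ge0$. By Lemma~\ref{lem:search}, each block sees at most $(1+2\beta)/(1-\beta)=1+O(\eta)$ attempts in expectation. With a suitable $w=O(\log(n/\eta))$, the search gives up with probability at most $15\eta$. Whether an attempt is made is decided before any of its randomness is revealed. Hence process $i$ is inspected at most $(1+O(\eta))\tau_i/p_i$ times in expectation, and the expected time is $O_\eta(U)$.

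\emph{The inner search.}
Condition on the course of a successful outer search. Number the processes with large budgets $1,\dots,m$ in sorted order, and their blocks $1,2,\dots$; if $m=0$, skip this step. Let $g(i)$ be the block of process $i$. Take fresh hash functions $h_i$ with range $[L_i]$. Test $(i,u)$ passes if seed number $h_i(u)$ of the selected attempt is a recorded success of process $i$. These tests are independent and pass with the probabilities $\pi_i$ of Lemma~\ref{lem:large}. Use the offsets of Lemma~\ref{lem:layout} with
\[
a_i=a_0+(A+1)g(i)+\sum_{j\le i}\log\frac1{p_j},\qquad a_0=\log\frac{1+K/\eta}{\eta}.
\]
These offsets do not depend on the $\pi_i$, so the decoder knows them.

Let $\Phi_0=2^{a_0}$, and let $\Phi_g$ be the value of $F_i$ at the last process of block $g$. By Lemma~\ref{lem:large}(b), every $i$ in block $g$ satisfies
\[
2\Phi_{g-1}\le F_i\le2^{2A+1}\Phi_{g-1}.
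\]
In particular $\Phi_g\ge2\Phi_{g-1}$. For $i$ in block $g$, and also for $i=0$ and $g=1$, Lemma~\ref{lem:large}(c) now gives
\[
\Psi_i\le\frac1{\Phi_{g-1}}+\sum_{g'\ge g}\frac{K/\eta}{2\Phi_{g'-1}}\le\frac{1+K/\eta}{\Phi_{g-1}}.
\]
So $z_0\le\eta$ and $z_i=O_\eta(\tau_i)$ by Lemma~\ref{lem:layout}, and $t_i=O_\eta(\tau_i/p_i)$ by Lemma~\ref{lem:large}(a). With a suitable $w=2\log U+O_\eta(1)$, the inner search takes expected time $O_\eta(U)$ and gives up with probability at most $2\eta$.

\emph{Output and decoding.}
The output consists of the outer string, the codewords of the blocks with small budgets, the positions within the bundles, and the inner string. All parts have predetermined lengths. To decode $S_i$, read the outer window of its block, which identifies the range of seeds and the hash functions. For a small budget, then read the codeword of the block and the position within the bundle. For a large budget, read the inner window $u$ and compute $h_i(u)$. This takes time $O_\eta(1)$.

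\emph{Space.}
We charge each block for its bit in the outer string. The sums below range over the processes of the kind under discussion, and we repeatedly use Lemma~\ref{lem:rho}(i).

For small budgets, every block but the last has $\sum(1-p_i')>K'-1\ge K'/2$. So there are at most $1+2\sum(1-p_i)/K'$ blocks. Beyond $\sum(\log(1/p_i')+\rho(p_i',\tau_i))$ they use at most $\eta K'/\tau_0$ bits each, which adds up to at most
\[
O_\eta(1)+2\eta\sum\frac{1-p_i}{\tau_0}\le O_\eta(1)+O(\eta)\sum\rho_i .
\]
A bundled process has $p_i\le1/2$ and hence $\rho_i\ge(\log e)/(4\tau_0)$. Bundling therefore costs it at most $\log(1+\gamma)\le4\eta\rho_i$ bits.

For large budgets, the number of blocks is at most
\[
1+\frac1{K-1}\sum\frac{1-p_i}{\tau_i}\le1+\frac{2}{(K-1)\log e}\sum\rho_i.
\]
Beyond $\sum\log(1/p_i)+a_0+1$ they use $A+2$ bits each. By the choice of $A$ and $K$, this adds up to at most $(1+O(\eta))\sum\rho_i+O_\eta(1)$.

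Thus the output has length at most $M^\OPT+(1+c\eta)\Delta+O_\eta(1)$ for an absolute constant $c\ge1$.

\emph{Choice of $\eta$.}
Given arbitrary budgets $\tau_i\ge1$, use the above run with budgets $(1+c\eta)\tau_i\ge1+\eta$. By Lemma~\ref{lem:rho}(ii), its output has length at most $M^\OPT+\Delta+O_\eta(1)$, where $\Delta$ refers to the original budgets. It gives up with probability at most $17\eta<1/2$. Restarting as in \eqref{eq:restart} gives the claimed bounds on $|M|$, and $\E[T_i]\le(1+O(\eta))\tau_i/p_i$. Choose $\eta$ so small that this factor is at most $1+\delta$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:small}}

We imitate the marking rule with batch size $1$, using rejection sampling from codebooks of fixed size. The constant $K'$ is chosen at the end. Let $r=\lceil8(\tau_0/\gamma)\ln K'\rceil$.

\paragraph{The Ideal Process.}
In round $t=1,2,\dots$, each active process $i\in J$ inspects its $t$th seed, with outcome $y_i$. It sets $x_i=1$ with probability $q_iy_i$, and in that case becomes inactive. Otherwise $x_i=0$. Given the active set, the vector $x$ has conditional distribution
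\[
P(x\mid y)=Q(x)\,\lambda(x,y),\qquad\lambda(x,y)=\prod_{i\text{ active}}f_i(x_i,y_i).
\]
Here $Q$ is the product of the distributions $\Ber(p_iq_i)$, and $f_i$ is given by \eqref{eq:f}. Let $\lambda_t$ be the value of $\lambda$ in round $t$, and let $\mu_t=\E[\log\lambda_t]$, where the expectation also covers the active set. Process $i$ is active in round $t$ with probability $(1-p_iq_i)^{t-1}$, and then contributes its mutual information. So $\mu_t\ge0$, and Lemma~\ref{lem:info} with $L=1$ gives
\begin{equation}\label{eq:mu}
\sum_{t\ge1}\mu_t=\sum_{i\in J}\big(\log(1/p_i)+\rho_i\big).
\end{equation}

Let $C=(4/\gamma)\log e$. Using $p_i\ge\gamma/4$ and $\tau_i-1\ge\eta\ge\gamma$, we have
\[
1\le f_i(1,1)=1+\frac{1-p_i}{p_i},\qquad
1\le\frac1{f_i(0,1)}=1+\frac{1-p_i}{\tau_i-1},\qquad
1\le f_i(0,0)\le1+\frac1{\tau_i-1}.
\]
So the contribution of process $i$ to $\log\lambda_t$ is at most $C(1-p_i)$ in absolute value, except on an event of probability at most $1-p_i$, where it is at most $C$. Its second moment is thus at most $2C^2(1-p_i)$. The processes evolve independently, so $\mathrm{Var}[\log\lambda_t]\le2C^2K'$. With $\theta_t=\mu_t+K'^{2/3}$, Chebyshev's inequality gives
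\begin{equation}\label{eq:cheb}
\Pr[\lambda_t>2^{\theta_t}]\le2C^2K'^{-1/3}.
\end{equation}

\paragraph{The Procedure.}
For each $t\in[r]$ let $b_t=\lceil\theta_t+\log K'\rceil$. Hash functions provide a codebook of $2^{b_t}$ vectors in $\{0,1\}^J$, all of whose entries are independent, with distribution $\Ber(p_iq_i)$ in coordinate $i$.

In round $t$, inspect the $t$th seed of each active process to obtain $y$. Call $x$ \emph{admissible} if $\lambda(x,y)\le2^{\theta_t}$. Then do the following.
\begin{enumerate}
\item Draw a sample from $P(\cdot\mid y)$ and fail if it is not admissible. Discard the sample.
\item Go through the codebook, restricted to the active coordinates. Accept an admissible vector $x$ with probability $\lambda(x,y)2^{-\theta_t}$, and stop at the first acceptance. Fail if there is none.
\item Write the index of the accepted vector $x$ using $b_t$ bits. Processes with $x_i=1$ become inactive.
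\end{enumerate}
After round $r$, inspect the $(r+1)$st seed of each remaining process, and fail unless all of these are successful.

To decode a seed for process $i$, find the first round $t$ whose chosen vector has a $1$ in coordinate $i$ and return the $t$th seed. If there is no such round, return the $(r+1)$st seed. The result is successful because $f_i(1,0)=0$. Note that the decoder does not need the active sets.

\paragraph{Analysis.}
Fix the active set and $y$, and let $\alpha$ be the probability of the admissible vectors under $P(\cdot\mid y)$. Step~1 is passed with probability $\alpha$. In step~2 each vector is accepted with probability $\alpha2^{-\theta_t}$, and an accepted vector equals a given admissible $x$ with probability $P(x\mid y)/\alpha$. So the round produces any given $x$ with probability at most $P(x\mid y)$. It fails with probability at most
\[
1-\alpha+\alpha e^{-\alpha K'}\le1-\alpha+1/K'.
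\]

By induction, every history without failure is at most as likely as in the ideal process. The ideal process makes $\tau_i/p_i$ inspections of process $i$ in expectation, so the procedure makes at most as many. The same comparison and \eqref{eq:cheb} bound the total failure probability by
\[
r\big(2C^2K'^{-1/3}+1/K'\big)+\sum_{i\in J}(1-p_iq_i)^r(1-p_i).
\]
The last sum is at most $K'e^{-r\gamma/(4\tau_0)}\le1/K'$. By \eqref{eq:mu}, the codeword has length
\[
\sum_{t=1}^rb_t\le\sum_{i\in J}\big(\log(1/p_i)+\rho_i\big)+r\big(K'^{2/3}+\log K'+1\big).
\]
Since $r=O_\eta(\log K')$, the failure probability tends to $0$ as $K'\to\infty$, and the last term is $o(K')$, uniformly in $J$. Choose $K'$ so large that they are at most $\eta$ and $\eta K'/\tau_0-1$, respectively. Finally $\mu_t\le2CK'$, so $r$ and all $b_t$ are $O_\eta(1)$. This gives the time bounds and completes the proof.\qed

\subsection{Proof of Lemma \ref{lem:large}}

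Let $\xi_i=\pi_i/p_i-1$ and $v_i=(1-p_i)/\tau_i$, so that $\sum_{i\in J}v_i\le K$. The $\xi_i$ are independent and have mean zero. A binomial variable with variance $\sigma^2$ has fourth central moment at most $3\sigma^4+\sigma^2$. As $L_ip_i\ge\tau_i$, we get
\[
\E[\xi_i^2]\le v_i\qquad\text{and}\qquad\E[\xi_i^4]\le3v_i^2+v_i/\tau_i^2\le4v_i/\tau_0.
\]
The inequalities of Markov, Kolmogorov, Chebyshev and Markov give, in this order,
\begin{align*}
\Pr\big[\,|\xi_i|>\eta\text{ for some }i\in J\,\big]&\le4K/(\tau_0\eta^4)=4\eta,\\
\Pr\Big[\,\Big|\sum\nolimits_{i\in J'}\xi_i\Big|>\eta K\text{ for some initial segment }J'\Big]&\le1/(\eta^2K)=\eta,\\
\Pr\Big[\sum\nolimits_{i\in J}\xi_i^2>(1+\eta)K\Big]&\le4/(\tau_0\eta^2K)\le\eta,\\
\Pr\Big[\sum\nolimits_{i\in J}(1-\pi_i)/\tau_i>K/\eta\Big]&\le\eta.
\end{align*}
Suppose that none of these events occurs. Then (a) and (c) hold. For $|\xi|\le\eta$ we have $\xi-\xi^2/(2(1-\eta))\le\ln(1+\xi)\le\xi$. Hence every initial segment $J'$ satisfies
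\[
-(1+5\eta)\frac K2\le-\eta K-\frac{(1+\eta)K}{2(1-\eta)}\le\sum_{i\in J'}\ln\frac{\pi_i}{p_i}\le\eta K,
\]
which implies (b).\qed

\section{Application to Seeds of Different Costs}\label{sec:costs}

\begin{proof}[Proof of Theorem \ref{thm:costs}]
Let $\Gamma_i=\sqrt{c_i(1-p_i)/p_i}$ and $\Gamma=\sum_i\Gamma_i$. Given an algorithm of finite expected cost, put $\tau_i=p_i\E[T_i]\ge1$. Its cost is $\sum_ic_i\tau_i/p_i\ge C_0$. Theorem~\ref{thm:lower} and Lemma~\ref{lem:rho}(i) give $\sum_i(1-p_i)/\tau_i\le2D/\log e$. By the Cauchy--Schwarz inequality,
\[
\sum_i\frac{c_i\tau_i}{p_i}\ge\frac{\Gamma^2}{\sum_i(1-p_i)/\tau_i}\ge C_1.
\]
For the upper bound, assign to process $i$ the overhead and budget
\[
\varepsilon_i=D\cdot\frac{\Gamma_i}{\Gamma}\qquad\text{and}\qquad\tau_i=1+\frac{(1-p_i)\log e}{2\varepsilon_i}.
\]
Then $\Delta\le\sum_i\varepsilon_i=D$ by Lemma~\ref{lem:rho}(i), and $\sum_ic_i\tau_i/p_i=C_0+C_1$. Apply Theorem~\ref{thm:full}.
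\end{proof}

The uniform choice $\varepsilon=D/n$ in \eqref{eq:old} guarantees cost $O(C_0n/D)$, which can be polynomially larger than the optimum. For example, take unit costs, $D=\sqrt n$, one process with $p=n^{-2}$, and all others with $p=1/2$. That guarantee is $O(n^{5/2})$, whereas the optimum is $\Theta(n^2)$.

\paragraph{Minimal Perfect Hashing.}
The perfect hash function of \cite{consensus} halves sets of keys recursively. Splitting $k$ keys has $p=\Theta(k^{-1/2})$ and cost $\Theta(k)$ per inspection. The allocation above is then proportional to $k^{3/4}$, which is the exponent chosen there. For $n$ keys, the last layer alone is an SSEP instance with $n/2$ processes and $p=1/2$. By Theorem~\ref{thm:costs}, solving it with $O(\varepsilon n)$ bits of overhead takes $\Omega(n/\varepsilon)$ inspections. Hence the construction time $O(n/\varepsilon)$ of \cite{consensus} cannot be improved by substituting another SSEP algorithm. This says nothing about perfect hash functions that are built in other ways.

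\section{Conclusion}\label{sec:conclusion}

A seed with success probability $p$, found with $\tau/p$ expected inspections, has an amortised cost of $\log(1/p)+\rho(p,\tau)$ bits. The lower bound holds for every $n$ without an error term. After increasing the budgets by an arbitrarily small constant fraction, it is attained up to $O(1)$ bits in total, with linear construction time and constant decoding time.

\paragraph{Future Work.}
When the budgets must be met exactly, our bounds differ by $O(\sqrt n\log^2n)$ bits, and we do not know whether a polylogarithmic term suffices. We also do not know whether the running time in Theorem~\ref{thm:full} can be made polynomial in $1/\delta$. Finally, our algorithms reorder the processes or work on many of them at once. They therefore do not cover the sequential variant of the SSEP from \cite{consensus}, in which earlier seeds affect the success of later ones.

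\end{document}
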